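# Only initial segments are matroidal: a short proof of the Guterman–Nevo conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guterman and Nevo conjectured that the $k$-uniform hypergraphs with a given exterior shifting $H$ are the bases of a matroid if and only if $H$ is an initial lex-segment. They proved this for $k=2,3$, and for $k\ge4$ under an extra hypothesis. We give a short proof of the full conjecture. Two matroids of equal rank that are invariant under the same transitive group have a common basis, whereas distinct fibres of a map are disjoint. The same argument handles shifting with respect to any order, and symmetric shifting for every $k$.

## 1. Introduction

Fix $1\le k\le n$ and let $E=\binom{[n]}k$. The lexicographic order on $E$ is defined by $S<T$ if $\min(S\triangle T)\in S$. An *initial segment* of a total order on $E$ consists of its first $m$ elements, for some $0\le m\le |E|$.

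Kalai's exterior shifting [K1, K2], over a fixed field, assigns to each hypergraph $G\subseteq E$ a shifted hypergraph $\Delta(G)\subseteq E$. We recall the definition in Section 2. For $H\subseteq E$ put
$$M(H)=\{G\subseteq E:\ \Delta(G)=H\}.$$
Following Guterman and Nevo [GN], call $H$ *matroidal* if $M(H)$ is the set of bases of a matroid on $E$. The simplicial, hyperconnectivity and area-rigidity matroids arise in this way.

### Previously known results

Initial lex-segments are matroidal, by a construction of Kalai [K1, §4]; see [GN, Corollary 3.3]. Guterman and Nevo conjectured that no other shifted hypergraph is matroidal [GN, Conjecture 1.1]. Their main theorems prove this in two cases:

- for $k=2,3$ [GN, Theorem 1.2];
- for $k\ge4$, provided that a certain $k$-set $s_H$, built from the lex-largest member of $H$, is not in $H$ [GN, Theorem 1.3].

They also treat initial segments with one further set added [GN, Corollary 5.3], and they prove the analogue for symmetric shifting when $k=2$ [GN, Proposition 4.2]. Their 2026 extended abstract [GN2] announces the same main theorems. I know of no stronger result and no other proof.

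Their method is to construct, case by case, a permutation $\pi$ for which $H$ and $\pi H$ violate the exchange axiom. It uses a series of lemmas on cones, homology and the nonvanishing of determinants.

### What is new

**Theorem 1.** *For exterior shifting over any field and for all $1\le k\le n$, a hypergraph $H\subseteq\binom{[n]}k$ is matroidal if and only if it is an initial lex-segment. More generally, if shifting is performed with respect to any total order on $\binom{[n]}k$, the matroidal hypergraphs are exactly the initial segments of that order.*

This contains Theorems 1.2 and 1.3 of [GN], proves their Conjecture 1.1, and solves their Problem 6.3.

The new idea is to compare $M(H)$ with $M(L)$, where $L$ is the initial segment of size $|H|$, instead of looking for a failed exchange inside $M(H)$. The proof makes no case distinction on $H$ or $k$. It uses no homology, no cones and no expansion of determinants, and it never uses that $H$ is shifted.

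The proof is in Section 2. Its one classical tool is Edmonds' matroid intersection theorem. Section 3 reproduces the standard short proof of that theorem, so the argument assumes only linear algebra and the basic properties of matroid rank functions.

Section 4, which is not needed for Theorem 1, applies the same argument to solve Problem 6.1 of [GN].

**Theorem 2.** *Let $\Delta^s$ denote symmetric shifting over a field of characteristic zero. For all $1\le k\le n$ and $H\subseteq\binom{[n]}k$, the family $\{G\subseteq\binom{[n]}k:\Delta^s(G)=H\}$ is the set of bases of a matroid if and only if $H$ is an initial lex-segment.*

## 2. Proof of Theorem 1

### The definition and three standard facts

Fix a field $\mathbb F$ and a total order on $E$. Let $A=(a_{ij})$ be an $n\times n$ matrix of indeterminates, and work over $\mathbb K=\mathbb F(a_{ij})$. We write $A[S,T]$ for the submatrix with rows $S$ and columns $T$. Let
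$$C=\big(\det A[S,T]\big)_{S,T\in E}$$
be the $k$-th compound matrix of $A$. It is invertible, since it is the matrix of $\bigwedge^kA$.

By definition, $\Delta(G)$ is the greedy column basis of $C[G,E]$. That is, $T\in\Delta(G)$ if and only if column $T$ of $C[G,E]$ is not in the span of the earlier columns. The following facts go back to Kalai.

**(a)** *$|\Delta(G)|=|G|$.*

Indeed, the rows of $C$ are independent, so $C[G,E]$ has rank $|G|$.

**(b)** *$\Delta(\pi G)=\Delta(G)$ for every $\pi\in S_n$.*

The automorphism $a_{ij}\mapsto a_{\pi(i)j}$ of $\mathbb K$ sends row $S$ of $C$ to row $\pi S$, up to sign. So the same sets of columns are independent in $C[G,E]$ and in $C[\pi G,E]$.

**(c)** *Every initial segment $L$ is matroidal.*

The columns indexed by $L$ come first. Hence $\Delta(G)=L$ if and only if $C[G,L]$ is square and nonsingular. Since $C[E,L]$ has rank $|L|$, this says that $G$ is a basis of the matroid represented by the rows of $C[E,L]$.

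### A common basis

We use matroid intersection in the following form.

**Intersection theorem** (Edmonds [E]). *Let $M_1,M_2$ be matroids on a finite set $E$, with rank functions $r_1,r_2$, and let $m\ge0$ be an integer. Suppose that*
$$r_1(X)+r_2(Y)\ge m\quad\text{whenever }E=X\sqcup Y.\tag{1}$$
*Then $M_1$ and $M_2$ have a common independent set of size $m$.*

**Lemma.** *Let a finite group $\Gamma$ act transitively on a nonempty finite set $E$. Any two $\Gamma$-invariant matroids $M_1,M_2$ on $E$ of the same rank $m$ have a common basis.*

*Proof.* Let $B$ be a basis of $M_i$, and choose $\gamma\in\Gamma$ uniformly at random. Then $\gamma B$ is a basis of $M_i$. By transitivity it contains each element of $E$ with the same probability, which must be $m/|E|$. Therefore, for every $X\subseteq E$,
$$r_i(X)\ \ge\ \mathbb E\,|X\cap\gamma B|\ =\ m\,\frac{|X|}{|E|}.\tag{2}$$
Adding (2) for $r_1(X)$ and for $r_2(Y)$ gives (1). A common independent set of size $m$ is a common basis. ∎

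Inequality (2) is the familiar fact that a matroid with a transitive automorphism group is *uniformly dense*; see [DM] for this notion and its history. I claim no novelty for the Lemma itself, only for its use here.

### Conclusion

*Proof of Theorem 1.* Initial segments are matroidal by (c).

Conversely, let $H$ be matroidal, and let $L$ be the initial segment with $|L|=|H|$. Then $M(H)$ and $M(L)$ are the sets of bases of two matroids on $E$. By (a) these matroids have the same rank. By (b) both are invariant under $S_n$, which acts transitively on $E$. By the Lemma they have a common basis $G$. Hence
$$H=\Delta(G)=L.\qquad ∎$$

## 3. Proof of the intersection theorem

This is the standard inductive proof, usually attributed to Woodall. See [S, Chapter 41] for background on the theorem. We write $Z+e$ for $Z\cup\{e\}$.

We use induction on $|E|$. The case $m=0$ is trivial, so let $m\ge1$. Then $E\ne\emptyset$ by (1). Fix $e\in E$ and put $E'=E\setminus\{e\}$.

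If the restrictions of $M_1,M_2$ to $E'$ satisfy (1), we are done by induction. Otherwise there is a partition $E'=P\sqcup Q$ with
$$r_1(P)+r_2(Q)\le m-1.$$
By (1), adding $e$ to $P$ raises $r_1$, and adding $e$ to $Q$ raises $r_2$. So $e$ is a loop of neither matroid.

For any partition $E'=X\sqcup Y$, submodularity gives
$$
\begin{aligned}
r_1(P)+r_1(X+e)&\ \ge\ r_1(P\cap X)+r_1\big((P\cup X)+e\big),\\
r_2(Q)+r_2(Y+e)&\ \ge\ r_2\big((Q\cup Y)+e\big)+r_2(Q\cap Y).
\end{aligned}
$$
The first sets on the two right-hand sides partition $E$, and so do the second sets. By (1), the right-hand sides add up to at least $2m$. Hence
$$r_1(X+e)+r_2(Y+e)\ge m+1.$$
The contraction $M_i/e$ has rank function $Z\mapsto r_i(Z+e)-1$. So $M_1/e$ and $M_2/e$ satisfy (1) with $m-1$ in place of $m$. By induction they have a common independent set $I$ of size $m-1$. Then $I+e$ is independent in both $M_1$ and $M_2$. ∎

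## 4. Symmetric shifting

Section 2 used only two properties of the matrix $C$:

1. It is invertible.
2. For each $\pi\in S_n$, some automorphism of $\mathbb K$ sends every row $S$ to row $\pi S$, up to sign.

To prove Theorem 2, it therefore suffices to find a matrix $C'$ with these properties such that $\Delta^s(G)$ is the greedy column basis of $C'[G,E]$ for every $G$.

### The definition

We recall the definition from [K2] (see also [GN, §2.2]) in degree $k$. In $\mathbb K[x_1,\dots,x_n]$ put $y_j=\sum_i a_{ij}x_i$. Order the degree-$k$ monomials in the $y_j$ lexicographically, starting with $y_1^k$. For $T=\{t_1<\dots<t_k\}\in E$ let
$$\mu_T=y_{t_1+k-1}\,y_{t_2+k-2}\cdots y_{t_k}.$$
Let $I_G$ be the Stanley–Reisner ideal of the complex generated by $G$. In degree $k$, it is spanned by the monomials in the $x_i$ whose support is contained in no member of $G$. By definition, $T\in\Delta^s(G)$ if and only if, modulo $I_G$, the monomial $\mu_T$ is not a linear combination of earlier monomials in the $y_j$.

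The map $T\mapsto\mu_T$ is a bijection from $E$ onto the degree-$k$ monomials in $y_k,\dots,y_n$, and it preserves lexicographic order. Every other degree-$k$ monomial in the $y_j$ is divisible by one of $y_1,\dots,y_{k-1}$ and precedes all the $\mu_T$.

Let $V$ be the degree-$k$ part of $\mathbb K[x_1,\dots,x_n]/(y_1,\dots,y_{k-1})$, and let $N_G\subseteq V$ be the image of the degree-$k$ part of $I_G$. Then the $\mu_T$ form a basis of $V$, and the definition reads
$$T\in\Delta^s(G)\iff \mu_T\notin N_G+\operatorname{span}\{\mu_{T'}:T'<T\}.\tag{3}$$

### Proof of Theorem 2

Write $x_S=\prod_{i\in S}x_i$. We use a standard reduction from the theory of face rings.

**Claim.** *In $V$, a degree-$k$ monomial $u$ in the $x_i$ with support $\sigma$ is a linear combination of the $x_S$ with $\sigma\subseteq S\in E$.*

We prove this by downward induction on $|\sigma|$. If $|\sigma|=k$, then $u=x_\sigma$. Otherwise $x_i^2$ divides $u$ for some $i$. Since $|\sigma|\le k-1$, the generic matrix $A[\sigma,[k-1]]$ has rank $|\sigma|$. So some linear combination of $y_1,\dots,y_{k-1}$ has the form $x_i-\sum_{j\notin\sigma}c_jx_j$. Multiplying it by $u/x_i$ gives
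$$u=\sum_{j\notin\sigma}c_j\,x_j\,u/x_i\quad\text{in }V.$$
The monomial $x_ju/x_i$ has support $\sigma\cup\{j\}$, so the induction hypothesis applies to it. This proves the Claim.

By the Claim, the $x_S$ with $S\in E$ span $V$. As $\dim V=|E|$, they form a basis. The Claim also gives
$$N_G=\operatorname{span}\{x_S:S\in E\setminus G\},$$
because if $\sigma$ lies in no member of $G$, then no $S\supseteq\sigma$ belongs to $G$.

Define $C'$ by
$$\mu_T=\sum_{S\in E}C'_{S,T}\,x_S\quad\text{in }V.\tag{4}$$
This is a change-of-basis matrix, so it is invertible. Column $T$ of $C'[G,E]$ is the coordinate vector of $\mu_T$ in $V/N_G$, with respect to the basis $(x_S)_{S\in G}$. By (3), $\Delta^s(G)$ is the greedy column basis of $C'[G,E]$.

Finally, for $\pi\in S_n$, let $\varphi$ be the ring automorphism given by $a_{ij}\mapsto a_{\pi(i)j}$ and $x_i\mapsto x_{\pi(i)}$. It fixes every $y_j$, so it acts on $V$ and fixes every $\mu_T$. Applying it to (4) gives $C'_{\pi S,T}=\varphi(C'_{S,T})$.

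Thus $C'$ has both required properties, and the proof in Section 2 applies with $C'$ in place of $C$. ∎
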